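\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[The Chern-Einstein equation on regular orbits]{Regular adjoint orbits and the Chern-Einstein equation: a uniform proof}
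\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alekseevsky--Podest\`a classification of invariant Chern-Einstein almost K\"ahler structures on $G/L$, where $G$ is a non compact simple Lie group and $L$ is compact and abelian. The proof uses neither the list of real forms nor a type-by-type computation, and it covers classical and exceptional groups at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold and let $J$ be a compatible almost complex structure, so that $g=\omega(\cdot,J\cdot)$ is an almost K\"ahler metric. The curvature of the Chern connection determines a closed $2$-form $\rho$, the Ricci form, and $(M,\omega,J)$ is called \emph{Chern-Einstein} when $\rho=\lambda\omega$ for a real constant $\lambda$ (see \cite{AD}). Homogeneous solutions were studied by Della Vedova in \cite{DV}. Alekseevsky and Podest\`a \cite{AP} then classified those of the form $G/L$, with $G$ a non compact simple group of classical type and $L$ compact abelian.

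In this note we give a simpler proof of their main theorem, in the following form. When $L$ is abelian, an invariant symplectic form singles out a system of simple roots, each of which is either compact or non compact (see sections 2 and 4).

\begin{theorem}\label{MT}
Let $G$ be a connected non compact semisimple Lie group, $L$ a compact subgroup and $\omega$ an invariant symplectic form on $M=G/L$. Then exactly one invariant almost complex structure $J$ is compatible with $\omega$.

Assume further that $G$ is simple, of any type, and that $L$ is abelian. Then $(M,\omega,J)$ is Chern-Einstein precisely in the following cases:
\begin{enumerate}
\item[i)] $\fg\cong\fsl(2,\bR)$, and then $\lambda<0$;
\item[ii)] $\fg\cong\su(p+1,p)$, $p\geq1$, and all the simple roots determined by $\omega$ are non compact, and then $\lambda=0$.
\end{enumerate}
Whenever $\fg\cong\su(p+1,p)$, the space $M$ carries forms $\omega$ as in {\rm ii)}.
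\end{theorem}

For classical $G$ this is \cite[Theorem 1.1]{AP}. The condition on the simple roots is not displayed in that statement, but the same Weyl chambers are found in its proof. That proof runs through the classical real forms. For each of them it computes $\rho$ in every Weyl chamber and then discusses the three possible signs of $\lambda$. We replace all of this with two observations. First, by integrality, a single non compact root forces $\lambda\leq0$ and a single compact root forces $\lambda\geq0$. Second, if $\lambda=0$, then the simple roots of the maximal compact subalgebra have coroots of height two, and this excludes multiple edges and branch points from the Dynkin diagram.

In section 2 we construct $J$, and in section 3 we turn the Chern-Einstein equation into an equation on roots. The results and the basic ideas of these two sections are known (\cite{DV}, \cite{AP}, \cite{DVG}); we include full proofs so that nothing is borrowed from those papers. The new argument is in section 4.

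The closest other works are those of Della Vedova and Gatti \cite{DVG} and of Gatti \cite{Ga}, both of which allow any compact isotropy. In \cite{DVG} the solutions are listed algorithmically for exceptional groups and for rank at most $4$, so the exceptional case of Theorem \ref{MT} can be read from the tables there. In \cite{Ga} the equation is written through the half sum of the positive roots and the sum of the compact ones, as we also do, and is then evaluated separately for types $A$, $B$, $C$, $D$. We do not know of an earlier uniform proof of Theorem \ref{MT}.

\medskip
{\bf Notation.} We write $\fg,\fl$ for the Lie algebras of $G,L$, $B$ for the Killing form of $\fg$ and $o$ for the coset $eL$. An invariant $2$-form on $M$ is identified with the skew form on $\fg$ obtained by pulling back its value at $o$.

\section{Invariant almost K\"ahler structures}

Let $G$, $L$ and $\omega$ be as in the first part of Theorem \ref{MT}. Since $\omega$ is symplectic, it is a $2$-cocycle on $\fg$ with kernel $\fl$. By Whitehead's lemma $H^2(\fg,\bR)=0$, so there is $z\in\fg$ with
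\begin{equation}\label{omega}
\omega(X,Y)=-B(z,[X,Y])=-B([z,X],Y),\qquad X,Y\in\fg.
\end{equation}
Thus $\fl$ is the centralizer of $z$, and in particular $z\in\fl$.

The compact group $\Ad(L)$ lies in a maximal compact subgroup of $\Ad(G)$. Hence there is a Cartan decomposition $\fg=\fk+\fp$, with involution $\theta$, such that $\fl\subseteq\fk$ (see \cite[Ch.~VI]{He}). Let $\ft$ be a maximal abelian subalgebra of $\fl$. It contains $z$, so it is maximal abelian in $\fg$, and $\ft^\bC$ is a Cartan subalgebra of $\fg^\bC$. Using the scalar product $\la\,,\ra=-B$ on $\ft$, we regard the root system $R$ as a subset of $\ft$: an element $H\in\ft$ acts on the root space $\fg_\alpha$ as $i\la\alpha,H\ra$. Note that $\overline{\fg_\alpha}=\fg_{-\alpha}$.

Since $\theta$ fixes $\ft$, it acts on each line $\fg_\alpha$ as a sign $\epsilon_\alpha=\epsilon_{-\alpha}$, and
\begin{equation}\label{mult}
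\epsilon_{\alpha+\beta}=\epsilon_\alpha\epsilon_\beta\qquad\text{if }\alpha,\ \beta,\ \alpha+\beta\in R.
\end{equation}
A root is \emph{compact} if $\epsilon_\alpha=1$ and \emph{non compact} otherwise. The compact roots form the root system $R_c$ of $\fk$.

On the real plane $V_\alpha=\fg\cap(\fg_\alpha+\fg_{-\alpha})$ the form $-\epsilon_\alpha B$ is positive definite, and
\[
\ad H|_{V_\alpha}=\la\alpha,H\ra\, I_\alpha,\qquad H\in\ft,
\]
where $I_\alpha$ is the complex structure of $V_\alpha$ that acts as $i$ on $\fg_\alpha$. We put
\[
R^+=\{\alpha\in R\mid\la\alpha,z\ra>0\},\qquad \fm=\bigoplus_{\alpha\in R^+}V_\alpha .
\]
Then $\fm$ is the $B$-orthogonal complement of $\fl$, and we identify it with $T_oM$. We can now prove the first claim of Theorem \ref{MT}.

\begin{proposition}\label{J}
There is exactly one invariant almost complex structure $J$ compatible with $\omega$. It equals $\epsilon_\alpha I_\alpha$ on $V_\alpha$ for every $\alpha\in R^+$.
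\end{proposition}

\begin{proof}
Choose an $\Ad(L)$-invariant scalar product $(\,,)$ on $\fm$ and write $\omega(X,Y)=(AX,Y)$. The usual polar decomposition gives the compatible complex structure $A(-A^2)^{-1/2}$, which commutes with $\Ad(L)$ because $A$ does. This proves existence.

Any invariant $J$ commutes with $\ad\ft$, so it preserves each root space in $\fm^\bC$ and equals $\pm I_\alpha$ on $V_\alpha$. For $\alpha\in R^+$ and $0\neq X\in V_\alpha$, the number
\[
\omega(X,I_\alpha X)=-\la\alpha,z\ra\,B(I_\alpha X,I_\alpha X)
\]
has sign $\epsilon_\alpha$. So $\omega(X,JX)>0$ forces $J=\epsilon_\alpha I_\alpha$ on $V_\alpha$.
\end{proof}

\section{The Chern-Einstein equation in terms of roots}

The Chern connection $D$ is canonically attached to $(\omega,J)$, hence it is invariant, and it satisfies $DJ=0$. These are the only properties of $D$ that we need. As in \cite{AP} and \cite{DVG}, the Ricci form is $\rho(X,Y)=\Tr(J\circ R^D_{XY})$, where $R^D$ is the curvature of $D$.

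An invariant connection is described by its Nomizu map, a linear map $\Lambda:\fg\to\mathrm{End}(\fm)$ such that
\[
\Lambda_H=\ad H|_\fm\quad(H\in\fl),\qquad R^D_{XY}=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}\quad(X,Y\in\fg),
\]
see \cite[Ch.~X, \S1]{KN}. Since $DJ=0$, every $\Lambda_X$ commutes with $J$.

\begin{proposition}\label{Ric}
The equation $\rho=\lambda\omega$ is equivalent to
\begin{equation}\label{CE}
\delta=\lambda z,\qquad\text{where}\quad\delta:=2\sum_{\alpha\in R^+}\epsilon_\alpha\alpha .
\end{equation}
\end{proposition}

\begin{proof}
Put $\chi(X)=-\Tr(J\Lambda_X)$. The operator $J[\Lambda_X,\Lambda_Y]=[J\Lambda_X,\Lambda_Y]$ is traceless, so
\[
\rho(X,Y)=\chi([X,Y]),\qquad X,Y\in\fg.
\]
The left-hand side is zero for $X\in\ft$, hence $\chi$ vanishes on $[\ft,\fg]$, the $B$-orthogonal complement of $\ft$. For $H\in\ft$ and $\alpha\in R^+$, Proposition \ref{J} shows that $J\Lambda_H$ acts on the plane $V_\alpha$ as the scalar $-\epsilon_\alpha\la\alpha,H\ra$. Hence $\chi(H)=\la\delta,H\ra$. Therefore $\chi=-B(\delta,\cdot)$ and
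\[
(\rho-\lambda\omega)(X,Y)=-B(\delta-\lambda z,[X,Y]).
\]
The claim follows because $[\fg,\fg]=\fg$ and $B$ is non degenerate.
\end{proof}

\section{Chern-Einstein spaces with abelian isotropy}

\subsection{Setting}
From now on $G$ is simple and $L$ is abelian. Then $\fl=\ft$, so no root is orthogonal to $z$ and $R^+$ is a positive system. Its simple roots are the ones meant in Theorem \ref{MT}. The system $R$ is irreducible: each of its components generates an ideal of $\fg^\bC$ which is stable under conjugation, and so comes from an ideal of $\fg$.

We write $\alpha^\vee=2\alpha/|\alpha|^2$. We use the following textbook facts about a root system with a choice of positive roots (see \cite[Ch.~VI, \S\S1, 4]{Bo}).
\begin{enumerate}
\item[(R1)] The sum of the positive roots has scalar product $2$ with every simple coroot.
\item[(R2)] Every coroot is an integral combination of the simple coroots.
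\item[(R3)] The Dynkin diagram has no cycles. A sum of distinct simple roots is a root if and only if they form a connected subdiagram.
\end{enumerate}

Let $\sigma_c$ and $\sigma_{nc}$ be the sums of the compact and of the non compact roots in $R^+$, and let $\kappa=\frac12(\sigma_c+\sigma_{nc})$. By (R1), $\la\kappa,\alpha^\vee\ra=1$ for every simple root $\alpha$. Since $\delta=2(\sigma_c-\sigma_{nc})$, equation \eqref{CE} can be written in two ways:
\begin{equation}\label{two}
\tfrac{\lambda}{4}\,z=\kappa-\sigma_{nc}=\sigma_c-\kappa .
\end{equation}

\subsection{Proof of the main Theorem in case $\lambda\neq0$}

\begin{lemma}\label{sign}
Suppose that \eqref{two} holds. If there is a non compact root, then $\lambda\leq0$. If there is a compact root, then $\lambda\geq0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a non-empty sum of positive roots. It is a non-negative combination of simple roots and $\la\sigma,\sigma\ra>0$, so $\la\sigma,\alpha^\vee\ra>0$ for some simple root $\alpha$. This number is an integer, whence
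\[
\la\sigma-\kappa,\alpha^\vee\ra\geq0,\qquad\text{while}\qquad\la z,\alpha^\vee\ra>0.
\]
By \eqref{two}, the choice $\sigma=\sigma_{nc}$ gives $\lambda\leq0$ and the choice $\sigma=\sigma_c$ gives $\lambda\geq0$.
\end{proof}

As $G$ is non compact, a non compact root exists. So a solution with $\lambda\neq0$ has $\lambda<0$ and no compact roots. Then no two simple roots are adjacent, since their sum would be a compact root by (R3) and \eqref{mult}. Hence $R$ has rank one and $\fg\cong\fsl(2,\bR)$.

Conversely, for $\fg\cong\fsl(2,\bR)$ the set $R^+$ consists of one non compact root $\alpha$. Here $z$ is a positive multiple of $\alpha$ and $\delta=-2\alpha$, so \eqref{CE} holds with $\lambda<0$.

\begin{remark}
The idea of Lemma \ref{sign} is classical. It is a form of the fact that $\kappa$ minus a sum of distinct positive roots is either singular or Weyl conjugate to $\kappa$ (cf.\ Kostant \cite{Ko} and Macdonald \cite{Ma}).
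\end{remark}

\subsection{Proof of the main Theorem in case $\lambda=0$}

\begin{lemma}\label{typeA}
If $\delta=0$, then all simple roots are non compact and $R$ is of type $A$.
\end{lemma}

\begin{proof}
Let $\Pi_c$ be the set of simple roots of $R_c$ for the positive system $R_c\cap R^+$. Its elements are the compact positive roots that are not sums of two compact positive roots. By \eqref{two} we have $\kappa=\sigma_c$, so (R1) applied to $R_c$ gives
\begin{equation}\label{key}
\la\kappa,\beta^\vee\ra=2\qquad\text{for all }\beta\in\Pi_c .
\end{equation}
Below, ``simple'' and ``height'' always refer to $R^+$.

{\bf Step 1.} \emph{No simple root is compact.} A compact simple root $\alpha$ would lie in $\Pi_c$ and satisfy $\la\kappa,\alpha^\vee\ra=1$, against \eqref{key}. By \eqref{mult}, the compact roots are therefore exactly those of even height.

{\bf Step 2.} \emph{There is no multiple edge.} Let $\alpha,\alpha'$ be adjacent simple roots. The root $\beta=\alpha+\alpha'$ has height two, so it lies in $\Pi_c$ by Step 1. In the expression
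\[
\beta^\vee=\frac{|\alpha|^2}{|\beta|^2}\,\alpha^\vee+\frac{|\alpha'|^2}{|\beta|^2}\,\alpha'^\vee
\]
the coefficients are positive integers by (R2), and their sum is $2$ by \eqref{key}. Hence both equal $1$, and $|\alpha|=|\alpha'|$.

{\bf Step 3.} \emph{There is no branch point.} By Step 2 all roots have the same length, so $\la\kappa,\beta^\vee\ra$ is the height of $\beta$. By \eqref{key}, every element of $\Pi_c$ is then the sum of two adjacent simple roots. Suppose that a simple root $\alpha_0$ has three neighbours $\alpha_1,\alpha_2,\alpha_3$. By (R3) and Step 1, $\alpha_0+\alpha_1+\alpha_2+\alpha_3$ is a compact root of height four, hence the sum of two elements of $\Pi_c$. One of these does not involve $\alpha_0$. So two of $\alpha_1,\alpha_2,\alpha_3$ are adjacent, and the diagram has a cycle, a contradiction.

The Dynkin diagram is thus a chain with simple edges.
\end{proof}

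It remains to compute $\delta$ when $R$ is of type $A_{N-1}$ and all simple roots are non compact. The positive roots are then $e_j-e_k$, $1\leq j<k\leq N$, with signs $(-1)^{k-j}$. The coefficient of $e_j$ in $\delta$ is
\[
2\sum_{m=1}^{N-j}(-1)^m-2\sum_{m=1}^{j-1}(-1)^m=(-1)^j\bigl(1+(-1)^N\bigr).
\]
Therefore $\delta=0$ if and only if $N$ is odd, say $N=2p+1$. In that case $\theta$ acts on $\fg^\bC=\fsl(N,\bC)$ as conjugation by $S=\diag(1,-1,1,\dots,-1,1)$, as one sees on the root spaces. A real form is determined up to isomorphism by its complexified Cartan involution (see \cite[Ch.~VI]{Kn}), so $\fg\cong\su(p+1,p)$. Together with Lemma \ref{typeA}, this shows that $\rho=0$ holds exactly in case ii).

Finally, let $\fg=\su(p+1,p)$. Choose a basis of $\bC^{2p+1}$ in which $\ft$ is diagonal and the Hermitian form has matrix $S$, and take
\[
z=i\diag(t_1,\dots,t_{2p+1}),\qquad t_1>\dots>t_{2p+1},\qquad \textstyle\sum_j t_j=0 .
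\]
The abelian group $L$ fixes $z$, and the centralizer of $z$ is $\ft=\fl$. So \eqref{omega} defines an invariant symplectic form on $M$. Its simple roots $e_j-e_{j+1}$ are all non compact, because consecutive entries of $S$ have opposite signs. This completes the proof of Theorem \ref{MT}. \qed

\begin{example}
The condition on $\omega$ in ii) cannot be dropped. Let $\fg=\su(2,1)$, with simple roots $\alpha_1,\alpha_2$. If both are non compact, then $\frac12\delta=-\alpha_1-\alpha_2+(\alpha_1+\alpha_2)=0$. If $\alpha_1$ is compact, then $\frac12\delta=\alpha_1-\alpha_2-(\alpha_1+\alpha_2)=-2\alpha_2$. This has scalar products of opposite signs with $\alpha_1$ and $\alpha_2$, so it is not a multiple of $z$.
\end{example}

\end{document}
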